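\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[sf,bf]{titlesec}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\FT}{\mathbf{F}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\mf}{\mathsf{f}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\nn}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\su}{\sum_{i=1}^n}
\DeclareMathOperator{\vol}{vol}

\title{\textsf{Denoising in Permuted and Unlinked Monotone Regression in $\R^d$:
a short proof based on Lipschitz likelihood ratios and a smoothing inequality}}
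\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a regression problem in $\R^d$ in which the pairing of predictors and
responses has been lost, the noise is Gaussian, and the regression function is the
gradient of a smooth, strongly convex function. Slawski and Sen
[\emph{J.~Mach.~Learn.~Res.}, {\bfseries 25}(183), 1--57] proved that an estimator
built from the Kiefer--Wolfowitz nonparametric maximum likelihood estimator (NPMLE)
and optimal transport has mean squared denoising error of order at most $1/\log n$.
We give a self-contained proof of about two pages. It uses neither the Hellinger rate
of the NPMLE nor any metric entropy bound. Instead, we use that the log-ratio of two
Gaussian mixtures with bounded mixing distributions is Lipschitz, and we apply one
elementary smoothing inequality twice. Short additions to the proof cover the grid
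approximations used in practice and improve the rate to $(\log\log n/\log n)^2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The problem of re-pairing two samples whose links have been lost goes back to DeGroot,
Feder and Goel \cite{DFG}. In its regression form, we are given fixed points
$X_1,\dots,X_n\in\R^d$ and responses
\begin{equation}\label{eq:model}
Y_i=f^*(X_{\pi^*(i)})+\epsilon_i,\qquad 1\le i\le n,
\end{equation}
where both the map $f^*:\R^d\to\R^d$ and the permutation $\pi^*$ are unknown. The
errors are i.i.d.\ $N(0,\sigma^2I_d)$ with known $\sigma>0$. The task of
\emph{denoising} is to estimate $\theta_i^*:=f^*(X_i)$, $1\le i\le n$. Model
\eqref{eq:model} is called \emph{permuted regression}. In \emph{unlinked regression},
the predictors and responses are instead two random samples, possibly of different
sizes.

For $d=1$ and non-decreasing $f^*$, Rigollet and Weed \cite{RW} showed that the
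minimax squared error has order $(\log\log n/\log n)^2$. Slawski and Sen \cite{SS}
treated general $d$ by taking $f^*$ to be the gradient of a convex function. Their
main result bounds the squared error by a multiple of $1/\log n$. This paper gives a
simpler proof of that result.

\vskip1.5ex
\noindent{\bfseries Summary of contributions and related work.}
The proof in \cite{SS} has three parts.
\begin{itemize}
\item[(i)] The denoising error is bounded by the Wasserstein error of the NPMLE of
the mixing distribution.
\item[(ii)] The nearly parametric Hellinger rate of the NPMLE is quoted from Saha and
Guntuboyina \cite{SG}. It rests on metric entropy bounds for Gaussian mixtures and a
large deviation inequality for the likelihood.
\item[(iii)] The Hellinger rate is converted into a Wasserstein rate following Nguyen
\cite{Ng}. This uses a weighted total variation bound, an interpolation inequality,
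and a truncation argument for the moments of the NPMLE.
\end{itemize}
A short argument for (i) is already known from Manole \emph{et al.}\ \cite{MBNW} and
Balakrishnan and Manole \cite{BM}. We reproduce it as Lemma~\ref{lem:transport} and
claim no novelty for it. The work lies in (ii) and (iii), and the other treatments we
know also take a Hellinger rate as their starting point. This applies to the
deconvolution bound of Soloff, Guntuboyina and Sen \cite[Theorem 10]{SGS} and to the
recent inverse bounds of \cite{NLBH}. The Hellinger rate itself has lately been
sharpened through finer entropy estimates \cite{HM,WL}.

Our contribution is a replacement for (ii) and (iii). Deconvolution turns any
polynomial rate for the mixture density into the same logarithmic rate, so a crude
exponent is enough. We obtain one directly: the Kullback--Leibler loss of the NPMLE is
at most a Lipschitz constant times the Wasserstein distance between the empirical
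distribution of the responses and its mean. That distance and the final deconvolution
error are then both bounded by the same smoothing inequality
(Lemma~\ref{lem:smoothing}). The inequality is proved by a coupling and needs no
moment estimates for the NPMLE.

The individual devices have precedents. Comparing the likelihood at the estimator and
at the truth is the classical basic inequality \cite{vdG}. Polyanskiy and Wu
\cite{PW} used the regularity of the logarithm of a Gaussian convolution to control
entropies by Wasserstein distances. Lemma~\ref{lem:smoothing} is a smoothing
inequality of Berry--Esseen type; see \cite{BL,BC} for versions on compact spaces and
their use for empirical measures, and \cite{Ng} for band-limited kernels in
deconvolution. Our improvement of the rate uses moment comparison, as in
\cite{RW,WY}.

\vskip1.5ex
\noindent{\bfseries Paper outline.}
We recall the estimator in \S\ref{sec:strategy}, state the results in
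\S\ref{sec:main}, and conclude in \S\ref{sec:conclusion}. Appendices~\ref{app:main}
and~\ref{app:parts} contain the complete proof of the main theorem.
Appendix~\ref{app:ext} proves two extensions, on which the main theorem does not
depend. Results in \cite{SS} are numbered as in the arXiv version of January 2022.

\vskip1.5ex
\noindent{\bfseries Notation.}
The following symbols are used throughout.
{\small
\begin{center}
\begin{tabular}{|ll|ll|}
\hline
$\nn{\cdot}$ & Euclidean norm & $\BB(r)$ & closed ball of radius $r$ about $0$\\[.5ex]
$\nu_n^*$ & $\frac1n\su\delta_{\theta_i^*}$ & $\nu_n$ & $\frac1n\su\delta_{Y_i}$\\[.5ex]
$\varphi_\sigma$ & density of $N(0,\sigma^2I_d)$ & $\mf_\alpha$ & mixture density $\varphi_\sigma\star\alpha$\\[.5ex]
$\ell_n(\alpha)$ & $\frac1n\su\log\mf_\alpha(Y_i)$ & $\FT[\alpha](\omega)$ & $\int e^{\im\ip{\omega}{x}}\,d\alpha(x)$\\[.5ex]
\hline
\end{tabular}
\end{center}}
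\noindent
We identify a density with the measure it defines. The squared Wasserstein distance
$\W_2^2(\alpha,\beta)$ is the infimum of $\E\nn{U-V}^2$ over all couplings of
$U\sim\alpha$ and $V\sim\beta$. We write $x\lesssim y$ if $x\le Cy$ with $C$ depending
only on $d$, $\sigma$ and the bound $B$ in {\bfseries(A3)} below. The threshold in
``$n$ large'' depends on the same quantities.

\section{Estimation strategy}\label{sec:strategy}

The estimator is that of \cite[Algorithm 1]{SS}. It first estimates the unordered
collection $\{\theta_i^*\}$ and then assigns the result to the design points.

\vskip1ex
\noindent{\bfseries Deconvolution.}
Let $\wh\nu=\sum_{j=1}^p\wh w_j\delta_{\wh\theta_j}$ maximize $\ell_n$ over all
distributions on $\R^d$. This is the NPMLE of Kiefer and Wolfowitz \cite{KW}. A
finitely supported maximizer exists; see \cite{Li} and \cite[Lemma 1]{SGS}.

\vskip1ex
\noindent{\bfseries Optimal transport.}
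Let $\mathcal C$ be the set of non-negative $n\times p$ matrices with row sums $1/n$
and column sums $\wh w_1,\dots,\wh w_p$. Choose
\begin{equation}\label{eq:estimator}
\wh\Gamma\in\operatorname*{argmin}_{\Gamma\in\mathcal C}
\sum_{i,j}\Gamma_{ij}\nn{X_i-\wh\theta_j}^2,
\qquad\text{and set}\qquad
\wh f(X_i):=n\sum_{j}\wh\Gamma_{ij}\wh\theta_j .
\end{equation}
Our bounds hold simultaneously for all choices of $\wh\nu$ and $\wh\Gamma$.

\vskip1ex
\noindent{\bfseries Computation.}
In practice, $\ell_n$ is maximized over distributions on a finite set $\GG$. The
default choices in \cite{SS} are $\GG=\{Y_1,\dots,Y_n\}$ and, for $d=1$, at least
$n^{1/2}$ equispaced points from $\min_iY_i$ to $\max_iY_i$. The proof in \cite{SS}
concerns the exact NPMLE. We treat that case first and the default grids in
Proposition~\ref{prop:grid}.

\section{Main results}\label{sec:main}

We use the assumptions of \cite{SS}. Let $f^*=\nabla\psi$ with $\psi:\R^d\to\R$, and
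let $\lambda,L,B>0$.
\begin{itemize}
\item[{\bfseries(A1)}]
$\psi(z)\ge\psi(x)+\ip{f^*(x)}{z-x}+\frac\lambda2\nn{z-x}^2$ for all $x,z\in\R^d$.
\item[{\bfseries(A2)}]
$\psi(z)\le\psi(x)+\ip{f^*(x)}{z-x}+\frac L2\nn{z-x}^2$ for all $x,z\in\R^d$.
\item[{\bfseries(A3)}] $\nn{f^*(X_i)}\le B$ for $1\le i\le n$.
\end{itemize}

\begin{theorem}\label{thm:main}
Consider model \eqref{eq:model} under {\bfseries(A1)}--{\bfseries(A3)}. For every
$n\ge2$, with probability at least $1-2/n$,
\[
\frac1n\su\nn{\wh f(X_i)-f^*(X_i)}^2\lesssim\frac L\lambda\,\frac1{\log n}.
\]
\end{theorem}

\noindent
This contains \cite[Theorem 2]{SS}, which gives the same bound with probability
$1-5/n$ under the additional condition $n\gtrsim(\log n)^{d+1}$.

\vskip1.5ex
\noindent{\bfseries Unlinked regression.}
Now let $X_1,\dots,X_n$ be i.i.d.\ copies of a random vector $X$. Let $Y_1,\dots,Y_m$
be i.i.d.\ copies of $f^*(X)+\epsilon$, where $\epsilon\sim N(0,\sigma^2I_d)$ is
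independent of $X$. The NPMLE is computed from these $m$ responses.

\begin{theorem}\label{thm:unlinked}
Assume {\bfseries(A1)}, {\bfseries(A2)}, and that the law $\nu$ of $f^*(X)$ is
supported in $\BB(B)$. For all $m,n\ge2$, with probability at least $1-2/m$,
\[
\frac1n\su\nn{\wh f(X_i)-f^*(X_i)}^2\le
\frac{2L}\lambda\left(\frac{C(d,\sigma,B)}{\log m}+\W_2^2(\nu_n^*,\nu)\right).
\]
Moreover, $\W_2^2(\nu_n^*,\nu)\lesssim n^{-1/(8d)}$ with probability at least $1-1/n$.
\end{theorem}

\noindent
The term $\W_2^2(\nu_n^*,\nu)$ is a pure sampling error, involving neither the noise
nor the estimator. In \cite[Theorem 3]{SS} it is bounded by quoting the sharper
inequality of Fournier and Guillin \cite[Theorem 2]{FG}, which can be inserted here in
the same way.

\vskip1.5ex
\noindent{\bfseries Two extensions.}
Changing only the last step of the proof gives a faster rate.

\begin{theorem}\label{thm:fast}
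For $n\ge3$, Theorem~\ref{thm:main} holds with $(\log\log n/\log n)^2$ in place of
$1/\log n$. For $m\ge3$, Theorem~\ref{thm:unlinked} holds with
$(\log\log m/\log m)^2$ in place of $1/\log m$.
\end{theorem}

\noindent
This is the order of the univariate minimax rate in \cite{RW}. It does not conflict
with the slower minimax rate of Wasserstein deconvolution in \cite{DM}, where the
mixing distribution may have unbounded support.

\begin{prop}\label{prop:grid}
Let $\wh\nu$ maximize the likelihood over distributions on one of the default grids of
\S\ref{sec:strategy}. Then Theorems~\ref{thm:main}--\ref{thm:fast} remain true with
$3/n$ and $3/m$ in place of $2/n$ and $2/m$.
\end{prop}

\noindent
For earlier analyses of discretized NPMLEs, see \cite{DZ,SGS}.

\vskip1.5ex
\noindent{\bfseries Proof techniques.}
In the permuted model, with $a=1/(48d)$, the argument is the chain
\[
\W_2(\nu_n,\mf_{\nu_n^*})\lesssim n^{-3a}
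\quad\Longrightarrow\quad
\nn{\mf_{\nu_n^*}-\mf_{\wh\nu}}_{L_1}\lesssim n^{-a}
\quad\Longrightarrow\quad
\W_2^2(\nu_n^*,\wh\nu)\lesssim\frac1{\log n}.
\]
The first and last bounds come from the smoothing inequality, and the middle one from
the Lipschitz property of the log-likelihood ratio. Besides elementary inequalities,
we use three textbook facts. The first is Fourier inversion. The second is Pinsker's
inequality $\frac12\nn{q-q'}_{L_1}^2\le\int q\log(q/q')$ for probability densities
$q,q'$. The third is the maximal coupling: there exist $S\sim q$ and $S'\sim q'$ with
$\p(S\ne S')=\int(q-q')_+$.

\section{Conclusion}\label{sec:conclusion}

We have shown that the denoising theorem of \cite{SS} does not require the entropy
theory of Gaussian mixtures. Two limitations should be noted.

\vskip1ex
\noindent(I) \emph{Density estimation.} The intermediate rate $n^{-a}$ is far from the
rates in \cite{SG,HM,WL}. For denoising this affects only the constant, but our
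argument does not replace those results when the density is the target.

\vskip1ex
\noindent(II) \emph{Lower bounds.} The lower bound in \cite{RW} concerns all bounded
non-decreasing functions on the line. We do not prove that Theorem~\ref{thm:fast} is
optimal over the class given by {\bfseries(A1)}--{\bfseries(A3)}.

\appendix

\section{Proofs of main results}\label{app:main}

Theorems~\ref{thm:main} and~\ref{thm:unlinked} follow from the two statements below,
which are proved in Appendix~\ref{app:parts}.

\begin{lemma}\label{lem:transport}
Assume {\bfseries(A1)} and {\bfseries(A2)}. For any finitely supported distribution
$\wh\nu$, the estimator \eqref{eq:estimator} satisfies
\[
\frac1n\su\nn{\wh f(X_i)-\theta_i^*}^2\le\frac L\lambda\,\W_2^2(\nu_n^*,\wh\nu).
\]
\end{lemma}

\begin{theorem}\label{thm:deconv}
Let $n\ge2$ and $Y_i=\theta_i+\epsilon_i$, $1\le i\le n$, where all the $\theta_i$ and
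$\epsilon_i$ are independent, $\nn{\theta_i}\le B$, and
$\epsilon_i\sim N(0,\sigma^2I_d)$. Let $\nu$ be the average of the laws of the
$\theta_i$. With probability at least $1-2/n$, every maximizer $\wh\nu$ of $\ell_n$
satisfies $\W_2^2(\nu,\wh\nu)\lesssim1/\log n$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:deconv} with the constants $\theta_i=\theta^*_{\pi^*(i)}$, for
which $\nu=\nu_n^*$. Then apply Lemma~\ref{lem:transport}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unlinked}]
Combine Lemma~\ref{lem:transport}, the inequality
$\W_2^2(\nu_n^*,\wh\nu)\le2\W_2^2(\nu,\wh\nu)+2\W_2^2(\nu_n^*,\nu)$, and
Theorem~\ref{thm:deconv} for $m$ observations with $\theta_i\sim\nu$. For the last
claim, repeat Step~1 of \S\ref{app:deconv} with $f^*(X_i)$ and $\nu$ in place of $Y_i$
and $\mf$. No mass lies outside $\BB(R)$ in this case, so the failure probability is
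at most $1/n$.
\end{proof}

\section{Proofs of Lemma~\ref{lem:transport} and Theorem~\ref{thm:deconv}}
\label{app:parts}

\subsection{Analysis of the transport step}

\begin{proof}[Proof of Lemma~\ref{lem:transport} (after \cite{MBNW,BM})]
Let $D(x,\theta):=\sup_z\{\ip{z-x}{\theta}-\psi(z)+\psi(x)\}$. Inserting
{\bfseries(A1)} and {\bfseries(A2)} and maximizing the resulting quadratics in $z$
gives
\[
\frac1{2L}\nn{\theta-f^*(x)}^2\le D(x,\theta)\le\frac1{2\lambda}\nn{\theta-f^*(x)}^2 .
\]
The cost $D(x,\theta)$ differs from $\frac12\nn{x-\theta}^2$ by a function of $x$ plus
a function of $\theta$. Hence $\wh\Gamma$ also minimizes
$\sum_{i,j}\Gamma_{ij}D(X_i,\wh\theta_j)$ over $\mathcal C$. For every
$\Gamma\in\mathcal C$ we therefore have
\[
\sum_{i,j}\wh\Gamma_{ij}\nn{\wh\theta_j-\theta_i^*}^2
\le2L\sum_{i,j}\wh\Gamma_{ij}D(X_i,\wh\theta_j)
\le2L\sum_{i,j}\Gamma_{ij}D(X_i,\wh\theta_j)
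\le\frac L\lambda\sum_{i,j}\Gamma_{ij}\nn{\wh\theta_j-\theta_i^*}^2 .
\]
The minimum of the last sum over $\mathcal C$ is $\W_2^2(\nu_n^*,\wh\nu)$. By Jensen's
inequality, the first sum is at least $\frac1n\su\nn{\wh f(X_i)-\theta_i^*}^2$.
\end{proof}

\subsection{A smoothing inequality}

\begin{lemma}\label{lem:smoothing}
Let $R,T>0$, and let $\alpha,\beta$ be distributions on $\R^d$ with $\alpha$ supported
in $\BB(R)$. Put $\Delta:=\int_{\BB(T)}|\FT[\alpha]-\FT[\beta]|\,d\omega$. Then
\[
\W_2^2(\alpha,\beta)\le C(d)
\left(T^{-2}+R^{d+2}\Delta+\int_{\nn{x}>R}\nn{x}^2\,d\beta(x)\right).
\]
\end{lemma}

\begin{proof}
Fix a smooth, real, even function $u\not\equiv0$ supported in $\BB(1/2)$, and let $K$
be the probability density proportional to $\FT[u]^2$. It is a Schwartz function, so
$\kappa:=\int\nn{x}^2K(x)\,dx<\infty$. Its Fourier transform is a multiple of
$u\star u$ and thus vanishes outside $\BB(1)$.

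Let $U\sim\alpha$, $V\sim\beta$, $Z$ and $Z'$ be independent, where $Z$ and $Z'$ have
density $T^dK(T\,\cdot)$. Let $q$ and $q'$ be the densities of $S=U+Z$ and $S'=V+Z'$.
Fourier inversion gives $|q-q'|\le\Delta$ everywhere. Splitting the integral at radius
$2R$ and using Chebyshev's inequality,
\[
\tau:=\int(q-q')_+\le\vol(\BB(2R))\,\Delta+\p(\nn Z>R)
\le\vol(\BB(2R))\,\Delta+\frac{\kappa}{R^2T^2}.
\]
Now re-couple the pairs $(U,Z)$ and $(V,Z')$ so that $\p(S\ne S')=\tau$. To do so,
take a maximal coupling of $S$ and $S'$, and draw each pair from its conditional law
given its sum. If $S=S'$, then $U-V=Z'-Z$. In any case
$\nn{U-V}\le2\max\{R,\nn V\}$. Therefore
\[
\E\nn{U-V}^2\le\E\nn{Z'-Z}^2+4R^2\tau+4\,\E\big[\nn V^2\mathbf 1\{\nn V>R\}\big].
\]
The claim follows from $\E\nn{Z'-Z}^2\le4\kappa T^{-2}$ and the bound on $\tau$.
\end{proof}

\subsection{Wasserstein deconvolution rate}\label{app:deconv}

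\begin{proof}[Proof of Theorem~\ref{thm:deconv}]
Write $\mf=\mf_\nu$, which is the average of the densities of the $Y_i$, and
$\wh\mf=\mf_{\wh\nu}$. Put
\[
a:=\frac1{48d},\qquad R:=B+\sigma\sqrt{2d+8\log n}\lesssim\sqrt{\log n}.
\]

\noindent\emph{Step 1: $\nu_n$ is close to $\mf$.}
Since $\E\exp(\nn{\epsilon_i}^2/(4\sigma^2))=2^{d/2}$, Markov's inequality gives
$\p(\nn{Y_i}>R)\le n^{-2}$. Hence all $Y_i$ lie in $\BB(R)$ with probability at least
$1-1/n$. By Cauchy--Schwarz, it also follows that
$\int_{\nn y>R}\nn y^2\,\mf(y)\,dy\lesssim1/n$.

For fixed $\omega$, the difference $\FT[\nu_n](\omega)-\FT[\mf](\omega)$ is an average
of $n$ independent centered variables of modulus at most $2$. On expanding its fourth
absolute moment, at most $3n^2$ terms are non-zero, so this moment is at most
$48/n^2$. Let $T=n^{3a}$ and $\Delta=\int_{\BB(T)}|\FT[\nu_n]-\FT[\mf]|\,d\omega$.
Jensen's inequality gives $\E\Delta^4\le48\vol(\BB(T))^4/n^2$. By Markov's inequality,
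with probability at least $1-1/n$,
\[
\Delta\le3\vol(\BB(T))\,n^{-1/4}\lesssim n^{-3/16}.
\]
Let $\mathcal E$ be the intersection of these two events, so that
$\p(\mathcal E)\ge1-2/n$. The rest of the proof is deterministic and takes place on
$\mathcal E$. By Lemma~\ref{lem:smoothing},
\begin{equation}\label{eq:step1}
\W_2^2(\nu_n,\mf)\lesssim n^{-6a}+R^{d+2}n^{-3/16}+n^{-1}\lesssim n^{-6a}.
\end{equation}

\noindent\emph{Step 2: $\wh\mf$ is close to $\mf$.}
The measure $\wh\nu$ is supported in $\BB(R)$. Otherwise, projecting its outside mass
onto $\BB(R)$ would move that mass strictly closer to every $Y_i$ and would increase
$\ell_n$. For any distribution $\alpha$ supported in $\BB(R)$, the function
\[
y\mapsto\log\frac{\mf_\alpha(y)}{\varphi_\sigma(y)}
=\log\int\exp\left(\frac{\ip y\theta-\nn\theta^2/2}{\sigma^2}\right)d\alpha(\theta)
\]
is $R/\sigma^2$-Lipschitz, because the exponent is so for each $\theta\in\BB(R)$. Thus
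$g:=\log(\mf/\wh\mf)$ is $2R/\sigma^2$-Lipschitz. We apply Pinsker's inequality and
then couple $\mf$ with $\nu_n$ to obtain
\begin{equation}\label{eq:basic}
\frac12\nn{\mf-\wh\mf}_{L_1}^2\le\int g\,\mf\,dy
\le\int g\,d\nu_n+\frac{2R}{\sigma^2}\,\W_2(\nu_n,\mf).
\end{equation}
Here $\int g\,d\nu_n=\ell_n(\nu)-\ell_n(\wh\nu)\le0$. By \eqref{eq:step1}, the last
term is $\lesssim Rn^{-3a}\lesssim n^{-2a}$. Hence
\begin{equation}\label{eq:step2}
\nn{\mf-\wh\mf}_{L_1}\lesssim n^{-a}.
\end{equation}

\noindent\emph{Step 3: $\wh\nu$ is close to $\nu$.}
Now take $T=\sigma^{-1}\sqrt{a\log n}$. For $\nn\omega\le T$, \eqref{eq:step2} gives
\[
\big|\FT[\nu](\omega)-\FT[\wh\nu](\omega)\big|
=e^{\sigma^2\nn\omega^2/2}\,\big|\FT[\mf](\omega)-\FT[\wh\mf](\omega)\big|
\le n^{a/2}\nn{\mf-\wh\mf}_{L_1}\lesssim n^{-a/2}.
\]
Both $\nu$ and $\wh\nu$ are supported in $\BB(R)$, so Lemma~\ref{lem:smoothing} yields
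\[
\W_2^2(\nu,\wh\nu)\lesssim T^{-2}+R^{d+2}T^dn^{-a/2}\lesssim\frac1{\log n}.\qedhere
\]
\end{proof}

\section{Proofs of the extensions}\label{app:ext}

We keep the notation of \S\ref{app:deconv}. By Appendix~\ref{app:main}, it suffices to
prove the corresponding versions of Theorem~\ref{thm:deconv}. On $\mathcal E$, both
the exact and the grid-based $\wh\nu$ are supported in $\BB(R)$, so
$\W_2^2(\nu,\wh\nu)\le4R^2$. We may therefore assume that $n$ is large.

\subsection{Proof of Theorem~\ref{thm:fast}}

We work on $\mathcal E$ and replace Step~3. Fix a unit vector $v$ and consider the
entire function
\[
M(z):=\int e^{z\ip v\theta}\,d(\nu-\wh\nu)(\theta)
=e^{-\sigma^2z^2/2}\int e^{z\ip vy}(\mf-\wh\mf)(y)\,dy .
\]
For $|z|\le1$, Cauchy--Schwarz and \eqref{eq:step2} give
\[
|M(z)|\lesssim\nn{\mf-\wh\mf}_{L_1}^{1/2}
\left(\int e^{2\nn y}(\mf+\wh\mf)(y)\,dy\right)^{1/2}\lesssim n^{-a/2}e^R .
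\]
Thus $|M|\le\eta:=n^{-a/3}$ on the unit disk for $n$ large. Cauchy's estimates then
bound the moment differences:
\[
\left|\int\ip v\theta^j\,d(\nu-\wh\nu)(\theta)\right|=|M^{(j)}(0)|\le j!\,\eta,
\qquad j\ge0 .
\]
In particular, for even $k\ge2$ we have
$\int\ip v\theta^k\,d(\nu+\wh\nu)(\theta)\le2B^k+k!\,\eta$. Recall that
$|e^{\im s}-\sum_{j<k}(\im s)^j/j!|\le|s|^k/k!$ for real $s$, and that
$k!\ge(k/e)^k$. For $T\ge1$ and $0\le t\le T$, it follows that
\[
\big|\FT[\nu](tv)-\FT[\wh\nu](tv)\big|
\le\eta\sum_{j<k}T^j+\frac{T^k}{k!}\big(2B^k+k!\,\eta\big)
\le(k+1)T^k\eta+2\left(\frac{eBT}k\right)^k .
\]
Let $k$ be the largest even integer not exceeding $(a/6)\log n/\log\log n$, and let
$T=k/(e^2B)$. For $n$ large we have $1\le T\le\log n$, and hence $T^k\le n^{a/6}$. The
right-hand side is then at most $(k+1)n^{-a/6}+2e^{-k}$, uniformly in $v$. This decays
faster than every power of $1/\log n$, while $R^{d+2}T^d$ is bounded by a power of
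$\log n$. Lemma~\ref{lem:smoothing} now gives
$\W_2^2(\nu,\wh\nu)\lesssim T^{-2}\lesssim(\log\log n/\log n)^2$. \qed

\begin{rem}
For $d=1$, it suffices that $f^*$ be non-decreasing and satisfy {\bfseries(A3)}. As
observed in the proof of \cite[Proposition 3]{SS}, $\wh\Gamma$ then induces the
monotone coupling of $\nu_n^*$ and $\wh\nu$, which is optimal. By Jensen's inequality,
Lemma~\ref{lem:transport} holds with $1$ in place of $L/\lambda$. The estimator thus
attains the rate of \cite{RW}, with probability at least $1-2/n$, over all such $f^*$.
\end{rem}

\subsection{Proof of Proposition~\ref{prop:grid}}

Apart from the support of $\wh\nu$, maximality was used only to bound the term
$\ell_n(\nu)-\ell_n(\wh\nu)$ in \eqref{eq:basic}. It is enough to show that this term
is $\lesssim n^{-2a}$ on $\mathcal E$, outside an event of probability at most $1/n$.

Let $h=n^{-1/(2d)}$, and cover $\BB(B)$ by $\lesssim h^{-d}=\sqrt n$ balls of radius
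$h$ with centers in $\BB(B)$. On $\BB(B+1)$, the density of each $Y_i$ is bounded below
by a positive constant. A given ball therefore contains no response with probability
at most $e^{-c\sqrt n}$, where $c=c(d,\sigma,B)>0$. For $n$ large, every ball contains
a response with probability at least $1-1/n$.

On the intersection of this event with $\mathcal E$, each point of $\BB(B)$ is within
$2h$ of a response. It is thus within distance $\lesssim Rh$ of $\GG\subset\BB(R)$,
since for $d=1$ the equispaced grid has spacing $\lesssim Rn^{-1/2}=Rh$. Let $\nu'$ be
the image of $\nu$ under a nearest-point map onto $\GG$. Each function
$\theta\mapsto\log\varphi_\sigma(Y_i-\theta)$ is $2R/\sigma^2$-Lipschitz on $\BB(R)$.
Consequently,
\[
\ell_n(\nu)-\ell_n(\wh\nu)\le\ell_n(\nu)-\ell_n(\nu')\lesssim R^2h\lesssim n^{-2a},
\]
as required. \qed

\end{document}
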